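\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\bg{\bar g}
\def\bH{\bar H}
\def\bD{\overline\nabla}
\def\ep{\epsilon}
\def\p{\partial}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\la{\langle}
\def\ra{\rangle}
\def\II{\overline{\mathrm{II}}}
\def\fm{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Scalar curvature and volume rigidity of spherical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the volume constrained rigidity theorem of Miao and Tam holds
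on every smooth domain in $\Sp^n$, for metrics that are only $C^0$-close to
the round one. The required closeness depends only on $n$. We also extend
their general theorem to $C^0$-close metrics and to all subdomains, and we
show that it fails for arbitrary manifolds of constant curvature one.
\end{abstract}

\maketitle

\section{Introduction}

Brendle, Marques and Neves \cite{BMN} disproved Min-Oo's conjecture by
deforming the round hemisphere so that the scalar curvature goes up while a
neighborhood of the equator stays fixed. Miao and Tam \cite{MT} then found that
local rigidity returns once the volume is not allowed to drop.

We first fix some terminology. Throughout, $n\ge3$, manifolds are connected,
and a domain is compact with smooth boundary. Let $(\Omega,\bg)$ be a compact
$n$-manifold of constant sectional curvature $1$ with boundary $\Sigma$. Write
$\bar\gamma$, $\II$ and $\bH=\tr\II$ for the induced metric, the second
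fundamental form and the mean curvature of $\Sigma$, taken with respect to the
outward normal $\nu$. A smooth metric $g$ on $\Omega$ is called
\emph{admissible} if
\begin{itemize}
\item its scalar curvature satisfies $R(g)\ge n(n-1)$,
\item the mean curvature of $\Sigma$ satisfies $H(g)\ge\bH$,
\item $g$ induces $\bar\gamma$ on $\Sigma$.
\end{itemize}
The volume of $g$ is denoted by $V(g)$.

\begin{thm}[Miao and Tam \cite{MT}]\label{thm-MT}
Let $\mu$ be the first nonzero Neumann eigenvalue of $(\Omega,\bg)$, and assume
\begin{equation}\label{eq-MT}
\II+\bH\bar\gamma\ge0,\qquad \mu>n-\frac2{n+1}.
\end{equation}
If $g$ is admissible, $V(g)\ge V(\bg)$, and $g$ is close enough to $\bg$ in
$C^2$, then $\varphi^*g=\bg$ for a diffeomorphism $\varphi$ fixing $\Sigma$
pointwise.
\end{thm}

In \cite{MT} this is applied to geodesic balls whose radius is at most slightly
larger than $\pi/2$. We show that, for domains in the sphere, both conditions
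in \eqref{eq-MT} can be deleted and no derivative of $g$ has to be controlled.

\begin{thm}\label{thm-sphere}
There is $\ep=\ep(n)>0$ with the following property. Let $\Omega$ be any domain
in $(\Sp^n,\bg)$, and let $g$ be an admissible metric on $\Omega$ with
$|g-\bg|\le\ep$ at every point. Then
$$V(g)\le V(\bg).$$
If equality holds, then $(\Omega,g)$ is isometric to a domain in $\Sp^n$. If in
addition $\Sigma$ is connected, then $\varphi^*g=\bg$ for a diffeomorphism
$\varphi$ of $\Omega$ fixing $\Sigma$ pointwise.
\end{thm}

This covers geodesic balls of every radius in $(0,\pi)$. The last assertion
needs $\Sigma$ to be connected, as one sees by slightly displacing one boundary
sphere of a shell. Some closeness assumption is needed as well, by the
examples of large volume in \cite[Proposition 6.2]{CEM}.

Theorem \ref{thm-sphere} is part of the following result, which also contains
Theorem \ref{thm-MT}.

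\begin{thm}\label{thm-main}
Let $(M,\bg)$ be a compact $n$-manifold of constant sectional curvature $1$
which is closed or satisfies \eqref{eq-MT}. There is $\ep>0$, depending only on
$(M,\bg)$, and only on $n$ if $M$ is closed, such that the following holds.

Let $\Omega$ be $M$ itself or any domain in the interior of $M$, and let $g$ be
an admissible metric on $\Omega$ with $|g-\bg|\le\ep$. Then $V(g)\le V(\bg)$.
If equality holds, then the manifold obtained from $(M,\bg)$ by replacing
$(\Omega,\bg)$ with $(\Omega,g)$ is isometric to $(M,\bg)$, by an isometry that
fixes $\p M$ pointwise.
\end{thm}

On the hemisphere, the condition on the induced metric can be dropped too.

\begin{thm}\label{thm-hemi}
There is $\ep(n)>0$ such that every smooth metric $g$ on $\Sp^n_+$ with
$R(g)\ge n(n-1)$, $H(g)\ge0$ and $|g-\bg|\le\ep(n)$ has $V(g)\le V(\bg)$.
Equality holds only if $g$ is isometric to $\bg$.
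\end{thm}

These results suggest that Theorem \ref{thm-MT} might hold on every compact
manifold of constant curvature $1$. It does not. Let $T(L,r_0)$ be the solid
torus with metric
$$
\bg=dr^2+\sin^2r\,d\vartheta^2+\cos^2r\,g_{\Sp^{n-2}},\qquad
r_0\le r\le\frac\pi2,\quad \vartheta\in\R/L\mathbb Z .
$$
This is a tube around a closed geodesic of length $L$. For $L=2\pi$ it is a
domain in $\Sp^n$, so Theorem \ref{thm-sphere} applies for every $r_0$.
Rigidity is lost as soon as $L$ passes $2\pi$.

\begin{thm}\label{thm-example}
There is $L_0>2\pi$ such that the following holds for $n\ge3$, $2\pi<L<L_0$ and
all sufficiently small $r_0$. On $T(L,r_0)$ there are metrics $g$, arbitrarily
close to $\bg$ in $C^\infty$ and inducing $\bar\gamma$ on the boundary, with
$$R(g)>n(n-1),\qquad H(g)>\bH,\qquad V(g)>V(\bg).$$
If $L$ is close enough to $2\pi$ and $r_0$ is small, then $T(L,r_0)$ also
satisfies $\mu>n-\frac2{n+1}$.
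\end{thm}

Thus the first condition in \eqref{eq-MT} cannot be deleted from Theorem
\ref{thm-MT}. We have not been able to decide whether the second one can be
deleted for manifolds that do not embed in a space form, or whether $\bH\ge0$
alone is enough. When $\bH\not\equiv0$, Theorem \ref{thm-boundary} below
reduces a positive answer to a linear inequality.

Several earlier results are close to ours. Yuan \cite{Yuan} proved the volume
comparison for $C^2$-small perturbations of the closed sphere and of other
strictly stable Einstein manifolds. Dahl and Kr\"oncke \cite{DK} studied
compactly supported, volume preserving deformations of Einstein metrics. Gong
and Wei \cite{GW} extended the theorem of Brendle and Marques \cite{BM} to all
geodesic balls of radius less than $\pi/2$. They need no volume constraint, but
they assume closeness in $C^{2,\alpha}$. Jiang, Li and Wang \cite{JLW} proved
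Bray's conjecture, a volume comparison for closed manifolds in which a Ricci
lower bound takes the place of closeness.

For closed $M$, we glue in $g$ along a corner, as in \cite{Miao}, and apply the
entropy comparison of \cite{JLW} to the Ricci flow of the resulting rough
metric. For $\p M\ne\emptyset$ we use a different argument. The expansion in
\cite{BM,MT} requires a gauge in which $g-\bg$ is small and divergence free,
and the elliptic estimates that produce this gauge fail in $C^0$. We replace
the expansion by an exact identity for Llarull's twisted Dirac operator
\cite{Llarull} (see \cite{Lott} for manifolds with boundary), with the twist
given by a harmonic map. All error terms are then of lower order. As in
\cite{GW}, the linear problem is reached by normalizing a sequence of
counterexamples. The linear inequality that we use is the one in \cite{MT}.

In Section \ref{sec-formulas} we collect the formulas that we need. Section
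\ref{sec-closed} treats closed $M$ and proves Theorems \ref{thm-sphere} and
\ref{thm-hemi}. Section \ref{sec-boundary} completes the proof of Theorem
\ref{thm-main}. Section \ref{sec-example} contains the proof of Theorem
\ref{thm-example}.

\section{Basic formulas for a \texorpdfstring{$C^0$}{C0} perturbation}
\label{sec-formulas}

Let $(M,\bg)$ be compact with constant curvature $1$. Norms, traces and
integrals refer to $\bg$ unless another metric is indicated, and $\bD$ is the
connection of $\bg$.

\subsection{Gluing}

\begin{lma}\label{lma-normal}
Let $g$ be a smooth metric on a domain $\Omega$ with $|g-\bg|\le\ep$, where
$\ep$ is small in terms of $n$. There is a diffeomorphism $\varphi$ of $\Omega$
fixing $\Sigma$ pointwise such that $\nu$ is the unit normal of $\varphi^*g$ and
$|\varphi^*g-\bg|\le C(n)\ep$.
\end{lma}

\begin{proof}
Let $\nu_g$ be the outward unit normal of $g$, and let $t\le0$ be the signed
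distance to $\Sigma$. Extend $\nu_g-\nu$ by parallel transport along normal
geodesics. Take a cut-off function $\chi$ equal to $1$ near $0$, and put
$\varphi=\exp\big(t\chi(t/\sigma)(\nu_g-\nu)\big)$. Since
$|\nu_g-\nu|\le C(n)\ep$, for small $\sigma$ this is a diffeomorphism of
$\Omega$ whose differential is within $C(n)\ep$ of parallel transport. On
$\Sigma$ we have $d\varphi(\nu)=\nu_g$.
\end{proof}

Suppose $\Omega$ lies in the interior of $M$ and $g$ is admissible. By Lemma
\ref{lma-normal} we may assume that $g=\bg$ at the points of $\Sigma$.
Extending $g$ by $\bg$ gives a Lipschitz metric on $M$. We call it a
\emph{glued metric} and still denote it by $g$. The difference $V(g)-V(\bg)$ is
unchanged. Define the measure
\begin{equation}\label{eq-measure}
d\fm=\big(R(g)-n(n-1)\big)\,dV_g|_\Omega+2\big(H(g)-\bH\big)\,d\sigma|_\Sigma .
\end{equation}
We use the same definition when $\Omega=M$. For admissible $g$ we have
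$\fm\ge0$. A glued metric has $R\ge n(n-1)$ in the distributional sense of Lee
and LeFloch \cite{LL}.

\subsection{The quadratic form of Miao and Tam}

In the rest of this section, $\p M\neq\emptyset$. Let $h$ be a symmetric
$2$-tensor with $\dv h=0$ and $h|_{T\p M}=0$, and let $X$ be the tangential
part of $h(\nu,\cdot)$. Put
\begin{align*}
Q(h)={}&\int_M\big(|\bD h|^2+2|h|^2+|\bD\tr h|^2-(n+1)(\tr h)^2\big)\\
&+\int_{\p M}\big(\bH\,h(\nu,\nu)^2+2\,\II(X,X)+2\bH|X|^2\big).
\end{align*}
For smooth $h$ and $g_t=\bg+th$, \cite[Corollary 2.1]{MT} with
$\lambda=-\frac1{n-1}$ reads
\begin{multline}\label{eq-expansion}
\int_M\big(R(g_t)-n(n-1)\big)+\int_{\p M}(2-t\tr h)\big(H(g_t)-\bH\big)\\
+2(n-1)\big(V(g_t)-V(\bg)\big)=-\frac{t^2}4Q(h)+O(t^3).
\end{multline}
We call $M$ \emph{strictly stable} if $Q(h)>0$ for every nonzero
$h\in W^{1,2}$ with $\dv h=0$, $h|_{T\p M}=0$ and $\int_M\tr h=0$.

As observed in \cite{MT}, condition \eqref{eq-MT} implies strict stability.
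Indeed, it gives $\bH\ge0$, the boundary integral is nonnegative, and the
interior integral is at least
$$\Big[\big(1+\tfrac1n\big)\mu+\tfrac2n-(n+1)\Big]\int_M(\tr h)^2 .$$
The bracket is positive, and if $\tr h=0$ then $Q(h)\ge2\int|h|^2$.

\subsection{An integral identity}\label{sub-identity}

Let $g$ be a smooth or glued metric that is $C^0$-close to $\bg$ and induces
$\bar\gamma$ on $\p M$. Enlarge $M$ to an open manifold $M^+$ of constant
curvature $1$. We make two auxiliary choices.

The first is a bundle isometry $\theta:(TM,g)\to(TM,\bg)$ that is the identity
on $T\p M$ and satisfies $|\theta-I|\le C\sup|g-\bg|$. To get one, take the
positive isometry and, if needed, correct it near $\p M$ by a field of small
rotations. It is as regular as $g$, and it can be chosen to depend smoothly on
parameters.

The second is a map $f=\exp Y:M\to M^+$, where the vector field $Y$ is
$C^0$-small, vanishes on $\p M$, and lies in $W^{2,q}$ for all $q<\infty$.
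Parallel transport along $t\mapsto\exp(tY)$ identifies $f^*TM^+$ with $TM$. The
pull-back connection becomes
\begin{equation}\label{eq-omega}
\nabla^f=\bD+\omega,\qquad|\omega|\le C|Y|(1+|\bD Y|),
\end{equation}
and $df$ becomes an endomorphism of $TM$. Put $A=df\circ\theta^{-1}$. Since $f$
is homotopic to the inclusion relative to $\p M$,
\begin{equation}\label{eq-degree}
\int_M\det A\;dV_g=V(\bg).
\end{equation}

Let $\Cl$ be the Clifford bundle of $(TM,\bg)$, with $v\cdot v=-|v|^2$ and with
the standard monomials orthonormal. A subscript $2$ denotes the bivector part.
The Levi-Civita connection of $g$, transported by $\theta$, and the connection
$\nabla^f$ have the form $\bD+\ad\omega^1$ and $\bD+\ad\omega^2$, where
$\omega^1,\omega^2$ are bivector valued $1$-forms. Define
$$
\nabla\psi=\bD\psi+\omega^1\psi-\psi\omega^2,\qquad
D\psi=\sum_ie_i\,\nabla_{\theta^{-1}e_i}\psi ,
$$
where $\{e_i\}$ is $\bg$-orthonormal. Locally, $D$ is the Dirac operator of $g$
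twisted by the spinors of $f^*TM^+$. No spin structure is needed. The
Lichnerowicz formula is
\begin{gather*}
D^2=\nabla^*\nabla+\tfrac14\big(R(g)-n(n-1)\big)+W(A),\\
W(A)\psi=\tfrac{n(n-1)}4\psi+\tfrac12\sum_{i<j}e_ie_j\,\psi\,(Ae_i\wedge Ae_j).
\end{gather*}
On elements of degree $k$ we have $W(I)=k(n-k)$, so $W(I)\ge0$.

On $\p M$ we have $\nabla_{\nu_g}+\nu D=\mathcal D-\frac12H(g)$, where
$\mathcal D$ is the intrinsic twisted Dirac operator of the boundary. It is
self-adjoint and anticommutes with left multiplication by $\nu$. It does not
depend on $g$ or $f$, because the induced metric is fixed and $f$ is the
identity on $\p M$. Since $\bD1=0$, we get $\mathcal D1=\frac12\bH$. Hence the
continuous quadratic form
$$b(\psi)=\int_{\p M}\big\la(\tfrac12\bH-\mathcal D)\psi,\psi\big\ra$$
on $H^{1/2}(\p M)$ is unchanged when a real constant is added to $\psi$.

Integrating the Lichnerowicz formula gives, for all $\psi\in W^{1,2}$,
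\begin{equation}\label{eq-Lich}
\frac14\int|\psi|^2d\fm+\int_M\big(|\nabla\psi|_g^2-|D\psi|^2
+\la W(A)\psi,\psi\ra\big)dV_g+b(\psi)=0 .
\end{equation}
For a glued metric one integrates over the two sides of $\Sigma$ separately.
The intrinsic Dirac terms on $\Sigma$ cancel, and the mean curvature terms give
the second part of \eqref{eq-measure}. Now set
$$P(\psi,A)=\la W(A)\psi,\psi\ra+\tfrac{n-1}2(\det A-1).$$
By \eqref{eq-degree}, formula \eqref{eq-Lich} is equivalent to
\begin{multline}\label{eq-main}
\frac14\Big[\int|\psi|^2d\fm+2(n-1)\big(V(g)-V(\bg)\big)\Big]\\
+\int_M\big(|\nabla\psi|_g^2-|D\psi|^2+P(\psi,A)\big)dV_g+b(\psi)=0 .
\end{multline}

The polynomial $P$ has two properties that we will use. First,
$P(s\psi,A)=P(\psi,A\Ad_s)$ for $s$ in the spin group $\Spin\subset\Cl$.
Second, $P(1+\eta,I+a)$ has no constant or linear term. This holds because
$W(I)1=0$ and $\la W(I+a)1,1\ra=-\frac{n-1}2\tr a+O(|a|^2)$. If $P_2$ is the
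quadratic part, then
\begin{equation}\label{eq-P}
|P(1+\eta,I+a)-P_2(\eta,a)|\le C(|\eta|^2+|a|^2)(|a|+|a|^n).
\end{equation}

\subsection{Linearization of the identity}

Given $\psi$, choose measurably at each point a nearest element $s$ of $\Spin$.
Define $\eta$, $a$ and $B$ by
\begin{equation}\label{eq-variables}
\psi=s(1+\eta),\qquad a=df-\Ad_s^{-1}\theta,\qquad B=s^{-1}\nabla\psi .
\end{equation}
Then $|\eta|$ is the distance from $\psi$ to $\Spin$, we have $\eta_2=0$, and
\begin{equation}\label{eq-Pa}
A\Ad_s=I+a',\qquad P(\psi,A)=P(1+\eta,I+a'),\qquad a'=a\,\theta^{-1}\Ad_s .
\end{equation}
Let $\chi$ be a cut-off function of $|\eta|$ that equals $1$ near $\Spin$ and is
supported in a tubular neighborhood of it. Then $\Phi(\psi)=\chi\Ad_s^{-1}$ and
$\tilde\eta=\chi\eta$ are smooth, compactly supported, equivariant functions of
$\psi$. Put $\tilde a=df-\Phi(\psi)\theta$.

At a point $s\in\Spin$, the derivative of the nearest point projection is the
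orthogonal projection onto $s\Lambda^2$. Also, $\theta$ is parallel and $df$ is
$\nabla^f$-closed. The chain rule therefore gives
\begin{equation}\label{eq-chain}
\begin{split}
\nabla^f\tilde\eta&=B-B_2+E,\\
d^f\tilde a(X,Z)&=[B_2(X),\Ad_s^{-1}\theta Z]-[B_2(Z),\Ad_s^{-1}\theta X]+E,\\
\dv^f_g\tilde a&=\dv^f_gdf+\sum_i[B_2(\theta^{-1}e_i),\Ad_s^{-1}e_i]+E,
\end{split}
\end{equation}
where $E$ stands for terms bounded by $C\min\{|\eta|,1\}|\nabla\psi|$.

A \emph{linear pair} $(\alpha,\beta)$ consists of an endomorphism
$\alpha\in W^{1,2}$ of $TM$ and a section $\beta\in W^{1,2}$ of $\Cl$, such
that $\beta_2=0$ and $\la\alpha X,X\ra=0$ for $X\in T\p M$. It determines a
$\Cl$-valued $1$-form $\dot B\in L^2$ and a section
$\dot\xi\in H^{1/2}(\p M)$ through
\begin{gather}
\bD\beta=\dot B-\dot B_2,\qquad
d\alpha(X,Z)=[\dot B_2(X),Z]-[\dot B_2(Z),X],\label{eq-lin1}\\
\beta|_{\p M}=\dot\xi-\dot\xi_2,\qquad
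\alpha X=[\dot\xi_2,X]\quad\text{for }X\in T\p M.\label{eq-lin2}
\end{gather}
Here $d$ is the exterior derivative of $\bD$. These equations have unique
pointwise solutions, because a metric connection is determined by its torsion
and a skew map is determined by its restriction to a hyperplane. So
$$
\mathcal E(\alpha,\beta)=\int_M\Big(|\dot B|^2-\big|\sum_ie_i\dot B(e_i)\big|^2
+P_2(\beta,\alpha)\Big)+b(\dot\xi)
$$
is a continuous quadratic form on linear pairs. By solving the Dirichlet
problem for the operator $Y\mapsto\dv\mathcal L_Y\bg$, we can write uniquely
\begin{equation}\label{eq-split}
-(\alpha+\alpha^T)=h-\mathcal L_Y\bg,\qquad\dv h=0,\qquad
Y\in W^{2,2}\cap W^{1,2}_0 .
\end{equation}
Note that $h|_{T\p M}=0$.

\begin{lma}\label{lma-second}
If $\la\beta,1\ra=-\frac14\tr h$, then $\mathcal E(\alpha,\beta)=\frac1{16}Q(h)$.
\end{lma}

\begin{proof}
The decomposition \eqref{eq-split} is continuous and preserves smoothness, so
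by density we may assume that $\alpha$ and $\beta$ are smooth. Take
$g_t=\bg+th$, $f_t=\exp(tY)$, and $\theta_t=I+t\dot\theta+O(t^2)$ as in Section
\ref{sub-identity}. The symmetric part of $\dot\theta$ is $h/2$. Hence
$\alpha-\bD Y+\dot\theta=\ad\zeta$ for a bivector field $\zeta$. Put
$\psi_t=1+t(\beta+\zeta)$.

Up to $O(t^2)$, the quantities \eqref{eq-variables} are $s=1+t\zeta$,
$\eta=t\beta$ and $a=t\alpha$. The first two lines of \eqref{eq-chain} give
$B=t\dot B+O(t^2)$. On $\p M$, both $\bD Y$ and $\dot\theta$ vanish on tangent
vectors, so $\psi_t=1+t\dot\xi$ there. Thus the second line of \eqref{eq-main}
equals $t^2\mathcal E(\alpha,\beta)+O(t^3)$.

By the assumption on $\beta$, we have $|\psi_t|^2=1-\frac t2\tr h+O(t^2)$, and
so $|\psi_t|^2dV_{g_t}=(1+O(t^2))\,dV_{\bg}$. Hence the bracket in
\eqref{eq-main} agrees with the left side of \eqref{eq-expansion} up to
$O(t^3)$. The lemma follows.
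\end{proof}

\section{Volume constrained rigidity in space forms}\label{sec-closed}

\begin{prop}\label{prop-closed}
There is $\ep(n)>0$ with the following property. Let $(M,\bg)$ be closed with
constant curvature $1$. Let $g$ be a Lipschitz metric on $M$ with
$|g-\bg|\le\ep(n)$ and $R(g)\ge n(n-1)$ in the distributional sense. Then
$V(g)\le V(\bg)$. If equality holds, then $f^*\bg=g$ for a $C^1$
diffeomorphism $f$ of $M$.
\end{prop}

\begin{proof}
Lift $g$ to $\Sp^n$. Everything below is invariant under the deck group. We use
four known facts.

(a) There are constants $t_0,C>0$, depending only on $n$, such that for small
$\ep$ the Ricci--DeTurck flow $g(t)$ from $g$ with background $\bg$ is smooth
on $(0,t_0]$, tends to $g$ uniformly as $t\to0$, and satisfies
$\|g(t_0)-(1-2(n-1)t_0)\bg\|_{C^4}\le C\ep$ \cite{Simon,KL,BG}. (The fixed and
the shrinking round backgrounds give the same equation.) Moreover,
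$R(g(t))\ge n(n-1)$ for $t>0$ \cite{JSZ}. Up to diffeomorphisms $g(t)$ is a
Ricci flow, and we continue it to its maximal time $T$.

(b) Put $\tau_0=\frac1{2(n-1)}$. Since $g(t_0)$ is nearly round, the metrics
$\frac{\tau_0}{T-t}g(t)$ converge smoothly to a unit round metric as $t\to T$
\cite{Hamilton,Huisken}. By continuous dependence on the initial data,
$T\ge\tau_0-o(1)$ as $\ep\to0$.

(c) Let $\boldsymbol\mu(g,\tau)$ be the infimum of
$$
\int\big(4\tau|\nabla u|^2+\tau Ru^2-u^2\log u^2\big)\,dV_g
-\frac n2\log(4\pi\tau)-n
$$
over all $u$ with $\int u^2dV_g=1$. Then $e(t)=\boldsymbol\mu(g(t),T-t)$ is
nondecreasing, and it is constant only on a shrinking soliton \cite{Perelman}.

(d) On the unit sphere,
$\int u^2\log(u^2/\overline{u^2})\le\frac2n\int|\nabla u|^2$, where the bar
denotes the average \cite{MW}.

The left side in (d) equals $\inf_{c>0}\int(u^2\log(u^2/c)-u^2+c)$, and this
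integrand is nonnegative. Hence, as in \cite{HS}, the inequality holds with the
constant $\frac2n(1+C\ep)$ for every metric within $2\ep$ of $\bg$. In
particular it holds for $g(t)$ when $t$ is small. Since $4\tau_0>\frac2n$, for
small $\ep$ and $t$ we have $4(T-t)\ge\frac2n(1+C\ep)$. Therefore
$$
e(t)\ge F(T-t)+\log V(g(t)),\qquad
F(\tau)=n(n-1)\tau-\frac n2\log(4\pi\tau)-n .
$$
The function $F$ has its minimum at $\tau_0$. On the other hand, (b) and the
constant test function give $\lim_{t\to T}e(t)\le F(\tau_0)+\log V(\bg)$. By
(c),
$$
F(\tau_0)+\log V(g)\le\lim_{t\to0}e(t)\le\lim_{t\to T}e(t)
\le F(\tau_0)+\log V(\bg).
$$
This proves the inequality.

If equality holds, then $e$ is constant and the flow is self-similar. By (b),
each $g(t)$ is round. Diffeomorphic spherical space forms are isometric
\cite{deRham}, so each $g(t)$ is homothetic to $\bg$ on $M$. The scale factor
tends to $1$ as $t\to0$, since $V(g(t))\to V(\bg)$. By the Arzel\`a--Ascoli
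theorem there is a distance preserving bijection $f:(M,g)\to(M,\bg)$. Such a
map between Lipschitz metrics is a $C^1$ isometry \cite{Taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sphere}, and of Theorem \ref{thm-main}
for closed $M$]
Apply Proposition \ref{prop-closed} to the glued metric, or to $g$ itself if
$\Omega=M$. In the case of equality, $f$ is an isometry of smooth metrics on
$\Omega$. It satisfies $\nabla df=0$ there, so it is smooth up to $\Sigma$.

Suppose that $M=\Sp^n$ and $\Sigma$ is connected. Then $\Sp^n\setminus\Omega$ is
connected, so $f$ agrees on it with an isometry of $\Sp^n$. After composing
with the inverse of that isometry, $f$ is the identity outside $\Omega$. We
take $\varphi=f^{-1}|_\Omega$, composed with the map from Lemma
\ref{lma-normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hemi}]
By Lemma \ref{lma-normal}, we may assume that $\nu$ is the unit normal of $g$.
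Reflection in the equator then extends $g$ to a Lipschitz metric on $\Sp^n$.
Since $H(g)\ge0$, this metric has $R\ge n(n-1)$ in the distributional sense,
and Proposition \ref{prop-closed} gives the inequality. In the case of
equality the double is round. The reflection is an isometry that fixes a
hypersurface, so each half is a round hemisphere.
\end{proof}

\section{Volume constrained rigidity on manifolds with boundary}
\label{sec-boundary}

We now show that strict stability implies rigidity among $C^0$-close metrics.

\begin{thm}\label{thm-boundary}
Let $(M,\bg)$ be compact with constant curvature $1$. Assume that $\bH\ge0$ and
$\bH\not\equiv0$ on $\p M$, and that $M$ is strictly stable. Then there is
$\ep>0$ with the following property. Suppose $g$ is a glued metric, or a smooth
admissible metric on $M$, with $|g-\bg|\le\ep$ and $V(g)\ge V(\bg)$. Then
$f^*\bg=g$ for a $C^1$ diffeomorphism $f$ of $M$ fixing $\p M$ pointwise.
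\end{thm}

\begin{proof}
Put $p=n^2$ and $2^*=\frac{2n}{n-2}$. The constants $C$ below depend only on
$(M,\bg)$. In particular, they do not depend on the Lipschitz constant of $g$.

\smallskip
\emph{Step 1: the harmonic map.}
By Reilly's theorem \cite{Reilly}, $\bH\ge0$ implies that the first Dirichlet
eigenvalue of $M$ is at least $n$. By Kato's inequality, the Jacobi operator of
the identity map,
\begin{equation}\label{eq-Jacobi}
\bD^*\bD-(n-1):W^{1,p}_0(TM)\to W^{-1,p}(TM),
\end{equation}
has no kernel, and so it is an isomorphism. The weak form of the harmonic map
equation for $f=\exp Y:(M,g)\to M^+$ is a $C^1$ map of
$(g,Y)\in C^0\times W^{1,p}_0$ into $W^{-1,p}$. The implicit function theorem
gives a harmonic map $f$ with $\|Y\|_{W^{1,p}}\le C\ep$. Since $g$ is Lipschitz,
$f\in W^{2,q}$ for all $q<\infty$. We use this $f$ in Section
\ref{sec-formulas}. Then
\begin{equation}\label{eq-small}
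\|A-I\|_{L^p}+\|\omega\|_{L^p}\le C\ep .
\end{equation}

\smallskip
\emph{Step 2: the spinor.}
Let $\mathcal H_-\subset H^{1/2}(\p M)$ be the negative spectral subspace of
$\mathcal D$. Since $\bH\ge0$, the form $b$ is equivalent to the squared
$H^{1/2}$ norm on $\mathcal H_-$. Consider sections $\psi\in W^{1,2}$ with
$$\psi|_{\p M}=c+\xi,\qquad c\in\R,\quad\xi\in\mathcal H_- .$$
This is a finite dimensional modification of the Atiyah--Patodi--Singer
condition. So the operator $\bar D$ of the pair $(\bg,\mathrm{id})$ is Fredholm
from this space to $L^2$ \cite{BB}.

An element $\psi'$ of the cokernel is smooth and satisfies $\bar D\psi'=0$ and
$\nu\psi'\perp\mathcal H_-$. As $\nu$ anticommutes with $\mathcal D$, the
boundary value of $\psi'$ lies in the nonpositive spectral subspace. Formula
\eqref{eq-Lich} for $\bg$ shows that $\psi'$ is parallel and that
$\int_{\p M}\bH|\psi'|^2=0$. Hence $\psi'=0$. The kernel contains $1$, so the
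index of $\bar D$ is positive.

The operator $D-\bar D$ is the sum of an operator of norm at most $C\ep$ and a
compact operator. Thus $D\psi=0$ has a nonzero solution with this boundary
condition. Put
$$\delta^2=\int_M|\nabla\psi|_g^2\,dV_g+b(\xi).$$
We will use the Sobolev inequality
\begin{equation}\label{eq-Sob}
\|u\|_{L^{2^*}}\le C\big(\|du\|_{L^2}+\|u\|_{L^2(\p M)}\big).
\end{equation}
From \eqref{eq-Lich}, $\fm\ge0$, $W(I)\ge0$ and \eqref{eq-small}, we get
$$
\delta^2\le\|W(A)-W(I)\|_{L^{n/2}(g)}\|\psi\|^2_{L^{2^*}(g)}
\le C\ep(\delta^2+c^2).
$$
For small $\ep$ this forces $c\ne0$. We normalize $c=1$. Then
$\delta^2\le C\ep$.

\smallskip
\emph{Step 3: estimates for $\eta$ and $a$.}
The distance to $\Spin$ is an invariant $1$-Lipschitz function on each fiber.
So $|d|\eta||\le|\nabla\psi|$ on $M$, and $|\eta|\le|\xi|$ on $\p M$. By
\eqref{eq-Sob}, \eqref{eq-chain} and \eqref{eq-small},
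\begin{equation}\label{eq-eta}
\|\eta\|_{L^{2^*}}+\|\tilde\eta\|_{W^{1,2}}\le C\delta .
\end{equation}

Extend $\xi$ to $M$ by a bounded linear map $H^{1/2}\to W^{1,2}$. The
endomorphism $a_*=I-\Phi(1+\xi)$ satisfies $\|a_*\|_{W^{1,2}}\le C\delta$, and
$a_0=\tilde a-a_*$ vanishes on $T\p M$. Since $f$ is harmonic, \eqref{eq-chain}
bounds $d^f\tilde a$ and $\dv^f_g\tilde a$ by $C|\nabla\psi|$. Write the second
of these in weak form, where no derivative of $g$ occurs, and use
\eqref{eq-small}. With $N=\|\tilde a\|_{L^{2^*}}$, we obtain
$$
da_0=F_1,\qquad \dv a_0=F_2+\dv G,\qquad
\|F_i\|_{L^2}\le C(\delta+\ep N),\qquad\|G\|_{L^{2^*}}\le C\ep N .
$$
Solve $\dv\bD U=\dv G$ with $U\in W_0^{1,2^*}$, so that
$\|U\|_{W^{1,2^*}}\le C\ep N$. The form $a_1=a_0-\bD U$ has zero tangential
trace. Its differential and its divergence have $L^2$ norm at most
$C(\delta+\ep N)$, because $d\bD U$ is a curvature term of order zero. Hence
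$a_1\in W^{1,2}$, and the Bochner formula for $TM$-valued $1$-forms gives
$$
\int_M|da_1|^2+|\dv a_1|^2=\int_M\big(|\bD a_1|^2+n|a_1^\circ|^2
+(n-2)|a_1^{\rm skew}|^2\big)+\int_{\p M}\bH|a_1(\nu)|^2 .
$$
Here $a_1^\circ$ is the trace-free symmetric part. The right side vanishes only
on constant multiples of $I$, and the boundary condition excludes the nonzero
ones. By Rellich's theorem, the right side therefore controls
$\|a_1\|_{W^{1,2}}^2$.

It follows that $N\le C(\delta+\ep N)$. Thus, for small $\ep$,
\begin{equation}\label{eq-a}
\tilde a=(a_*+a_1)+\bD U,\qquad\|a_*+a_1\|_{W^{1,2}}\le C\delta,\qquad
\|\bD U\|_{L^{2^*}}\le C\ep\delta .
\end{equation}
The differences $a-\tilde a$ and $\eta-\tilde\eta$ are supported where $|\eta|$
exceeds a fixed constant, and they are bounded by $C|\eta|$. So
\begin{equation}\label{eq-cut}
\|a\|_{L^{2^*}}\le C\delta,\qquad
\|a-\tilde a\|_{L^2}+\|\eta-\tilde\eta\|_{L^2}\le C\delta^{2^*/2}.
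\end{equation}

If $\delta=0$, then $a=0$, so $f^*\bg=g$ and $\det A=1$. As $f$ is homotopic to
the inclusion relative to $\p M$, counting degrees shows that it is a
diffeomorphism onto $M$. It remains to prove that $\delta=0$ when $\ep$ is
small.

\smallskip
\emph{Step 4: passing to a limit.}
Suppose there is a sequence of metrics with $\ep\to0$ and $\delta>0$. Then
$\delta\to0$. By \eqref{eq-small} and \eqref{eq-cut}, $\Ad_s\to I$ in measure.
Since $a$ is bounded in $L^p$, we also have $a\to0$ in $L^q$ for every $q<p$.
By \eqref{eq-eta}, \eqref{eq-a} and \eqref{eq-cut}, along a subsequence,
$$
\frac a\delta\to\alpha,\quad\frac{a'}\delta\to\alpha,\quad
\frac\eta\delta\to\beta\quad\text{in }L^2,\qquad
\frac B\delta\rightharpoonup\dot B\ \text{ in }L^2,\qquad
\frac\xi\delta\rightharpoonup\dot\xi\ \text{ in }\mathcal H_- ,
$$
where $\alpha,\beta\in W^{1,2}$.

The terms $E/\delta$ in \eqref{eq-chain} tend to zero in $L^1$. So the limits
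satisfy \eqref{eq-lin1}. They also satisfy \eqref{eq-lin2}, because
$a_*/\delta\rightharpoonup\ad\dot\xi_2$ and
$\tilde\eta/\delta\rightharpoonup\dot\xi-\dot\xi_2$ on $\p M$. Thus
$(\alpha,\beta)$ is a linear pair. The last line of \eqref{eq-chain} and the
equation $D\psi=0$ give
\begin{equation}\label{eq-gauge}
\dv\alpha=\sum_i[\dot B_2(e_i),e_i],\qquad\sum_ie_i\dot B(e_i)=0 .
\end{equation}

Apply H\"older's inequality to \eqref{eq-P}, using $a\to0$ in $L^{n^2/2}$.
Together with \eqref{eq-Pa}, this gives
\begin{equation}\label{eq-Plimit}
\delta^{-2}\int_MP(\psi,A)\,dV_g\to\int_MP_2(\beta,\alpha).
\end{equation}
Both terms in the bracket of \eqref{eq-main} are nonnegative. Hence
\begin{equation}\label{eq-key}
\delta^2+\tfrac{n-1}2\big(V(g)-V(\bg)\big)\le-\int_MP(\psi,A)\,dV_g .
\end{equation}
In particular $V(g)-V(\bg)=O(\delta^2)$. On the other hand, \eqref{eq-degree}
shows that
$$V(\bg)-V(g)=\int_M\big(\det(I+a')-1\big)\,dV_g=\delta\int_M\tr\alpha+o(\delta).$$
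So $\int_M\tr\alpha=0$, and the tensor $h$ in \eqref{eq-split} has
$\int_M\tr h=0$.

Next, fix a smooth function $u$ and apply \eqref{eq-main} to
$\psi^u=(1+\delta u)\psi$. The bracket is still nonnegative. We divide by
$\delta^2$ and examine the remaining terms.
\begin{itemize}
\item We have $\delta^{-1}s^{-1}\nabla\psi^u\rightharpoonup\dot B+du$ in $L^2$.
\item We have $\delta^{-2}|D\psi^u|^2=|du|_g^2|\psi|^2\to|du|^2$ in $L^1$. By
\eqref{eq-gauge}, this limit equals $|\sum_ie_i(\dot B+du)(e_i)|^2$.
\item The limit \eqref{eq-Plimit} holds for $\psi^u$ with $\beta+u$ in place of
$\beta$.
\item We have $\delta^{-2}b(\psi^u)=b(\xi/\delta+u)+o(1)$, and $b$ is weakly
lower semicontinuous on $u+\mathcal H_-$.
\end{itemize}
It follows that $\mathcal E(\alpha,\beta+u)\le0$. By continuity this holds for
all $u\in W^{1,2}$. Take $u=-\la\beta,1\ra-\frac14\tr h$. Then Lemma
\ref{lma-second} gives $Q(h)\le0$, and strict stability gives $h=0$.

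\smallskip
\emph{Step 5: the limit vanishes.}
Since $h=0$, we have $\alpha=\bD Y+\ad\zeta$, where $Y$ is now the field in
\eqref{eq-split} and $\zeta\in W^{1,2}$ is a bivector field. By \eqref{eq-lin1}
and the Bianchi identity,
$$[\dot B_2(X),Z]=\bar R(X,Y)Z+[\bD_X\zeta,Z],$$
where $\bar R(X,Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. The first equation in
\eqref{eq-gauge} becomes $\bD^*\bD Y=(n-1)Y$. Since \eqref{eq-Jacobi} is
injective, $Y=0$.

Therefore $\dot B=\bD(\zeta+\beta)$, and $\zeta+\beta$ has boundary value
$\dot\xi\in\mathcal H_-$. The second equation in \eqref{eq-gauge} says that
$\bar D(\zeta+\beta)=0$. By \eqref{eq-Lich} for $\bg$, the section
$\zeta+\beta$ is parallel with zero boundary value, so it vanishes. Thus
$\alpha=0$ and $\beta=0$. Now \eqref{eq-Plimit} and \eqref{eq-key} give
$\delta^2\le o(\delta^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
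Closed $M$ was treated in Section \ref{sec-closed}. So assume $\p M\ne\emptyset$
and \eqref{eq-MT}. Then $\bH\ge0$ and $M$ is strictly stable. If
$\bH\not\equiv0$, the result follows from Theorem \ref{thm-boundary}.

If $\bH\equiv0$, then \eqref{eq-MT} forces $\II=0$, and the double of $M$ is a
closed space form. The preimage of $\p M$ in $\Sp^n$ is a union of disjoint
equators, hence a single equator. So $M$ is a free isometric quotient of
$\Sp^n_+$. Every isometry of $\Sp^n_+$ fixes the pole, and therefore
$M=\Sp^n_+$. We extend $g$ by $\bg$ to $\Sp^n$ and argue as in the proof of
Theorem \ref{thm-sphere}, normalizing the isometry to be the identity on the
lower hemisphere.
\end{proof}

\section{An example without rigidity}\label{sec-example}

We prove Theorem \ref{thm-example}. When $r_0=0$, the set $\{r=0\}$ is a
singular axis of cone angle $L$. The deformation below bends this axis, and
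for $L>2\pi$ the bending creates scalar curvature at second order. The
threshold $2\pi$ is familiar from other rigidity problems for cone metrics
\cite{HK,LM}.

On a flat manifold, the linearized scalar curvature is
$DR(h)=\dv\dv h-\Delta\tr h$. For compactly supported $h$, the total scalar
curvature of $\bg+th$ equals $-\frac{t^2}4q(h)+O(t^3)$, where
$$
q(h)=\int\big(|\nabla h|^2-2|\dv h|^2+2\la\dv h,d\tr h\ra-|d\tr h|^2\big).
$$
Both $DR(h)$ and $q(h)$ are unchanged when $\mathcal L_Y\bg$ is added to $h$,
for compactly supported $Y$. In dimension two, $q=0$ by the Gauss--Bonnet
theorem.

Let $\mathcal C=(0,\infty)\times\R/L\mathbb Z$ with the flat metric
$dr^2+r^2d\vartheta^2$.

\begin{lma}\label{lma-cone}
There is $L_0\in(2\pi,4\pi)$ such that, for $2\pi<L<L_0$, the cone $\mathcal C$
carries a smooth compactly supported symmetric tensor $k$ with
$$DR(k)+\tr k=0,\qquad\int_{\mathcal C}\big(|k|^2-(\tr k)^2\big)<0 .$$
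\end{lma}

\begin{proof}
Put $m=2\pi/L$ and $\kappa=1-m^2$, so that $\kappa$ is small and positive. In
the frame $(\p_r,r^{-1}\p_\vartheta)$, take
$$
k_{11}=A(r)\cos m\vartheta,\qquad k_{22}=\frac{B(r)}r\cos m\vartheta,\qquad
k_{12}=\frac{G(r)}{2mr}\sin m\vartheta .
$$
A direct computation gives
$r\,DR(k)=-\big(B''-A'-\frac{m^2A}r-\frac{G'}r\big)\cos m\vartheta$. So the two
requirements are
\begin{equation}\label{eq-ode}
G'=r(B''-A')-m^2A-r^2A-rB,\qquad
J:=\int_0^\infty\Big(AB-\frac{G^2}{4m^2r}\Big)dr>0 .
\end{equation}

Fix a smooth nondecreasing function $v$ that equals $0$ for $r\le1$ and $1$ for
$r\ge2$, and put $w(r)=v(r/\kappa)$. For a constant $c$ to be chosen, define
\begin{gather*}
a=w+c\kappa v,\qquad B=m^{-2}(rw'+\kappa w-\kappa v),\qquad A=B'+a',\\
G=-ra'+\kappa a-m^2B-Z,\qquad Z(r)=\int_0^r(\rho^2A+\rho B)\,d\rho .
\end{gather*}
The differential equation in \eqref{eq-ode} holds, and $A$ and $B$ are
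supported in $[\kappa,2]$. Also,
$$G=-2rw'+\kappa(v-crv')+c\kappa^2v-Z .$$
For $r\ge2$ we have
$$Z=\int_0^\infty(\rho^2a'-\rho B)\,d\rho
=c\kappa\int_1^2\rho^2v'\,d\rho+O(\kappa),$$
where the last term does not depend on $c$. Hence we can choose $c$, bounded as
$\kappa\to0$, so that $G=0$ for $r\ge2$. Then $k$ has compact support.

On $[\kappa,2]$ we have $G=-2rw'+O(\kappa^2+\kappa r^2)$. Therefore
$$
\int\frac{G^2}{4m^2r}=\frac1{m^2}\int r(w')^2+O(\kappa^2),\qquad
\int AB=\int a'B=\frac1{m^2}\int r(w')^2+\frac\kappa{2m^2}+O(\kappa^2).
$$
So $J=\frac\kappa{2m^2}+O(\kappa^2)$, which is positive for small $\kappa$.
\end{proof}

\begin{lma}\label{lma-flat}
For the same $L$, the flat manifold $(\mathcal C\times\R^{n-2},g_0)$ carries a
smooth compactly supported symmetric tensor $h_0$ with $\tr h_0=0$,
$\dv\dv h_0=0$ and $q(h_0)<0$.
\end{lma}

\begin{proof}
For a function $u$ with compact support on $\R^{n-2}$, we have
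$$
DR(uk)=-(u+\Delta u)\tr k,\qquad
q(uk)=\int_{\R^{n-2}}|du|^2\int_{\mathcal C}\big(|k|^2-(\tr k)^2\big).
$$
Take $u=\chi(z/\Lambda)\cos z_1$, where $\chi\not\equiv0$ is a cut-off function
and $\Lambda$ is large. Then $DR(uk)$ and all its derivatives are
$O(\Lambda^{-1})$. Write $\p=\p/\p z_1$ and $S=dz_1^2-\frac1{n-1}g_0$. For every
function $U$ we have $DR(US)=\p^2U$. Put
$$
h_1=\p^2(uk)-DR(uk)\,S,\qquad h_0=\p h_1-\tfrac12\mathcal L_{(\tr h_1)\p}\,g_0 .
$$
Then $DR(h_1)=0$, $DR(h_0)=0$ and $\tr h_0=0$. Finally,
$$q(h_0)=q(\p h_1)=q\big((\p^3u)k\big)+O(\Lambda^{n-3}).$$
The first term on the right is at most a negative constant times
$\Lambda^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
\emph{A first order deformation.}
Stereographic projection from a point of the axis identifies
$\{0<r\le\pi/2\}$ with $\mathcal C\times\R^{n-2}$. In these coordinates
$\bg=e^{2\phi}g_0$, where $e^{-\phi}=1+|x|^2/4$. The trace-free Hessians are
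related by $(\bD^2(e^\phi u))^\circ=e^\phi(\nabla^2u)^\circ$. By duality, the
tensor
$$h(x)=e^{(3-n)\phi}\,h_0(x/\lambda)$$
is trace free and has $\dv\dv h=0$ with respect to $\bg$, for every
$\lambda>0$. Hence, for some compactly supported function $R_2$ and some number
$V_2$,
$$
R(\bg+th)=n(n-1)+t^2R_2+O(t^3),\qquad V(\bg+th)=V(\bg)+t^2V_2+O(t^3).
$$
The number $\int R_2+2(n-1)V_2$ is the $t^2$ coefficient of
$\int(R-n(n-1))\,dV+2(n-1)V$. After rescaling by $\lambda^{-1}$, the metric
$\bg$ converges to $g_0$ on the support of $h$. So for small $\lambda$,
\begin{equation}\label{eq-positive}
\int R_2+2(n-1)V_2=-\lambda^{n-2}\big(\tfrac14q(h_0)+o(1)\big)>0 .
\end{equation}

Let $\iota$ be the isometry given by the antipodal map of $\Sp^{n-2}$. For small
$\lambda$, the tensors $h$ and $\iota^*h$ have disjoint supports. Replacing $h$
by their sum preserves the positivity in \eqref{eq-positive} and makes $R_2$
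invariant under $\iota$. Take $r_0$ so small that $h$ is supported in the
interior of $T=T(L,r_0)$.

\smallskip
\emph{The second order correction.}
It is enough to find a smooth symmetric tensor $\ell$ on $T$, vanishing on
vectors tangent to $\p T$, such that
\begin{equation}\label{eq-strict}
R_2+DR(\ell)>0\ \text{ on }T,\qquad DH(\ell)>0\ \text{ on }\p T,\qquad
V_2+\tfrac12\int_T\tr\ell>0 .
\end{equation}
Here $DR$ and $DH$ are the linearizations at $\bg$. Indeed, the metrics
$\bg+th+t^2\ell$ then have the required properties for small $t\ne0$.

Suppose there is no such $\ell$. By the Hahn--Banach theorem in
$C(T)\times C(\p T)\times\R$, there are measures $\sigma_1\ge0$ on $T$ and
$\sigma_2\ge0$ on $\p T$, and a number $c\ge0$, not all zero, such that
\begin{equation}\label{eq-HB}
\sigma_1(DR(\ell))+\sigma_2(DH(\ell))+\frac c2\int_T\tr\ell=0
\ \text{ for all }\ell,\qquad\sigma_1(R_2)+cV_2\le0 .
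\end{equation}
By averaging, we may assume that the measures are invariant under $\iota$.

In the interior, the first equation says that $u=\sigma_1-\frac c{2(n-1)}$
satisfies $\bD^2u=-u\bg$. So on the universal cover, $u$ is the pull-back of a
linear function on $\R^{n+1}=\R^2\times\R^{n-1}$. This function is invariant
under the rotation of $\R^2$ by the angle $L\notin2\pi\mathbb Z$ and under
$-I$ on $\R^{n-1}$. Hence $u=0$.

If $c>0$, the inequality in \eqref{eq-HB} contradicts \eqref{eq-positive}. If
$c=0$, then $\sigma_1$ is supported on $\p T$. Let $d$ be the distance to
$\p T$. A tensor $\ell$ equal to $d^2\bg$ near $\p T$ has $DR(\ell)=-2(n-1)$
and $DH(\ell)=0$ on $\p T$, so $\sigma_1=0$. A tensor equal to $d\,\bg$ near
$\p T$ has $DH(\ell)=-\frac{n-1}2$, so $\sigma_2=0$. This is again a
contradiction, and \eqref{eq-strict} is proved.

\smallskip
\emph{The eigenvalue.}
Rescaling $\vartheta$ in the Rayleigh quotient gives
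$$\mu(T(L,r_0))\ge(2\pi/L)^2\,\mu(T(2\pi,r_0)).$$
Functions on $T(2\pi,r_0)$ extend to $\Sp^n$ by an operator whose $W^{1,2}$ norm
is bounded independently of $r_0$. To see this, in each missing normal disc
subtract the mean over the annulus $r_0<r<2r_0$, reflect, cut off, and add the
mean back. By Rellich's theorem,
$\liminf_{r_0\to0}\mu(T(2\pi,r_0))\ge\mu(\Sp^n)=n$. So $\mu>n-\frac2{n+1}$ for
small $r_0$, provided that $(2\pi/L)^2n>n-\frac2{n+1}$.
\end{proof}

\end{document}
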